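\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Wr{\operatorname{Wr}}

\title[A linear error bound for asymptotic link invariants]{A linear error bound for asymptotic link invariants of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader proved that on almost every orbit of a smooth volume-preserving ergodic flow, all linear saddle invariants are proportional up to an error $o(T^2)$, where $T$ is the flow time. We reduce the error to $O(T)$, which is optimal. The bound holds for every periodic or suitably closed orbit of every Lipschitz vector field on the 3-space. More precisely, $O(T)$ saddle moves turn such an orbit into the torus link with the same writhe.
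\end{abstract}

\maketitle

\section{Introduction}

Closing up a long piece of flow line of a vector field produces a knot whose invariants typically grow with the square of the flow time $T$. Gambaudo and Ghys~\cite{GG} found the asymptotics of the signature $\sigma$ of these knots. Baader~\cite{B1} extended their result to the following class, which contains the $\omega$-signatures and, up to an additive constant, Rasmussen's invariant $s$.

\begin{definition}
A real-valued invariant $\tau$ of oriented links is a \emph{linear saddle invariant} if it is additive under split union and changes by at most a constant $C_\tau$ under an oriented saddle move.
\end{definition}

For $p>0$ let $H_p$ be the torus link of type $(p,p)$, let $H_{-p}$ be its mirror image, and let $H_0$ be the unknot. The limit $\bar\tau=\lim_{p\to\infty}\tau(H_p)/p^2$ exists by \cite[Lemma~1]{B1}. We use the sign convention $\bar\sigma=\frac12$.

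Baader considers a smooth volume-preserving ergodic vector field with Morse type zeros on a compact domain. His main result is that $\tau/T^2$ converges along almost every orbit, to $2\bar\tau$ times the asymptotic signature. He also treats the slice genus $g_*$. Given~\cite{GG}, his theorems amount to the almost sure estimates
\begin{equation}\label{old}
\tau=2\bar\tau\,\sigma+o(T^2),\qquad g_*=|\sigma|+o(T^2).
\end{equation}
We determine the true order of the error. We need no invariant measure and no condition on the zeros.

Let $X$ be a $\lambda$-Lipschitz vector field on $\R^3$ and $\gamma:[0,T]\to\R^3$ a flow line from $x$ to $y$. A \emph{closing arc} $\alpha$ consists of at most two straight segments leading from $y$ to $x$, of total length at most $5|x-y|$. If $K=\gamma\cup\alpha$ is an embedded circle, we call it an \emph{orbit knot}. This covers the periodic orbits and the knots $K(T,x)$ of~\cite{B1}, where $\alpha$ is the chord. Let $c(K)$ be the number of crossings between $\alpha$ and $\gamma$, and $\Wr(K)$ the writhe of $K$, both averaged over all directions of projection. Put
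$$N(K)=1+\lambda T+c(K).$$

\begin{theorem}
There is an absolute constant $C$ such that every orbit knot $K$ can be transformed into $H_p$ by at most $C\,N(K)$ saddle moves. Here $|p|=\lfloor\sqrt{|\Wr(K)|}\rfloor$ and $p$ has the sign of $\Wr(K)$.
\end{theorem}

\begin{theorem}
There is an absolute constant $C$ such that, for all orbit knots $K$ and all linear saddle invariants $\tau$,
$$|\tau(K)-\bar\tau\Wr(K)|\le C\,C_\tau N(K),\qquad \bigl|g_*(K)-\tfrac12|\Wr(K)|\bigr|\le C\,N(K).$$
In particular, both errors in \eqref{old} are $O(N(K))$.
\end{theorem}

The term $c(K)$ accounts for the possibility that the flow spirals around the closing arc. It vanishes for periodic orbits, and it is at most linear in the following cases.

\begin{proposition}\label{closing}\quad
\begin{enumerate}
\item[i)] Every injective flow line has a closing arc with $c(K)\le C(1+\lambda T)$, where $C$ is absolute.
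\item[ii)] If $X$ is real-analytic near a compact invariant set $G$, then $c(K(T,x))\le C_X(1+T)$ for all knots $K(T,x)$ with $x\in G$.
\item[iii)] Let $X$ be volume-preserving and ergodic on a compact domain $G$, with finitely many zeros. For almost all $x\in G$ and all $\delta>0$, we have $c(K(T,x))=O(T)$ outside a set of times of upper density at most $\delta$.
\end{enumerate}
\end{proposition}

For the chord closure of an arbitrary smooth field, we do not claim that $c$ is linear at every single time. The order of the error in Theorems~1 and~2 cannot be lowered, even in the setting of~\cite{B1}.

\begin{theorem}
There is a smooth non-singular volume-preserving ergodic vector field on a solid torus with the following property. For a set of starting points of positive measure and all large integers $T$, the flow line of duration $T$ closes up to an orbit knot with $c(K)=O(T)$ and $2\sigma(K)-s(K)\ge T$.
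\end{theorem}

The closest earlier statement of this precision that we know is due to Dehornoy and Rechtman~\cite{DR}. They express the genus of a periodic orbit of a non-singular right-handed flow exactly by a self-linking number. Finite type invariants were treated, to leading order, by Baader and March\'e~\cite{BM}.

From~\cite{GG} and~\cite{B1} we take the idea of grouping an orbit into bundles and splitting off torus links where two bundles cross. The braiding inside the bundles, negligible at order $T^2$, is our main concern. Cutting it up recursively costs about $T$ saddle moves at each of about $\log T$ scales. We pay this price only once, by using the same handles at all scales.

Section~2 collects elementary cobordisms. Section~3 contains the construction that reuses handles, and Section~4 adapts it to bundles of arbitrary sizes. In Section~5 we apply it to points moving in the plane. Theorems~1 and~2 are proved in Section~6, Proposition~\ref{closing} and Theorem~3 in Section~7.

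\section{Rectangles and torus links}

Smoothing a crossing and deleting a split unknot are saddle moves, and a crossing change takes two. Suppose a link $L$ contains a braid $\beta\in B_k$, and let $L'$ be obtained by replacing $\beta$ with the trivial braid. Then $k$ saddle moves transform $L$ into $L'\sqcup\hat\beta$, where $\hat\beta$ is the closure. We call this \emph{splitting off} $\beta$.

Let $R(a,b)$ be the positive braid in which a cable of $a$ parallel strands crosses over an adjacent cable of $b$ parallel strands. The closure of $R(p,p)$ is $H_p$. A \emph{rectangle} is a braid $R(a,b)^{\pm1}$ placed on any $a+b$ consecutive strands. Part i) of the next lemma, with its proof, is Baader's scissor equivalence~\cite{B2}.

\begin{lemma}\label{scissor}\quad
\begin{enumerate}
\item[i)] The closures of $R(a,b)$ and $R(c,d)$ are related by $|ab-cd|+O(a+b+c+d)$ saddle moves.
\item[ii)] Let $p_i\ne0$ and $w=\sum p_i|p_i|$. Then $\bigsqcup H_{p_i}$ is related to $H_p$, $p=\operatorname{sgn}(w)\lfloor\sqrt{|w|}\rfloor$, by $O(\sum|p_i|)$ saddle moves.
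\end{enumerate}
\end{lemma}

\begin{proof}
i) If one rectangle fits into the other, smooth the surplus crossings. Otherwise we may assume $a<c$, $b>d$. Split off $R(a,d)$ from both and continue with $R(a,b-d)$ and $R(c-a,d)$. This costs $O(a+d)$ moves, preserves $ab-cd$, and lowers $a+b+c+d$ by $a+d$.

ii) Let $0<q\le p$. By i), $O(p)$ moves turn $H_q$ into the closure of $R(p,\lfloor q^2/p\rfloor)$. This rectangle can be added to $R(p,p)$, and its inverse can be cancelled against a part of $R(p,p)$. Using i) again, $O(p)$ moves merge $H_{\pm p}\sqcup H_{\pm q}$ into one link $H_{p'}$, with $p'|p'|=\pm p^2\pm q^2+O(p)$ and $p'^2\le p^2+q^2$.

If $q\ge p/2$, this lowers $\sum|p_i|$ by at least $p/3$. Perform such merges as long as possible. The remaining sizes are at least a factor two apart, and we merge them starting from the smallest. The total cost and the total error in $w$ are $O(\sum|p_i|)$. We remove that error by i), or by smoothing all crossings if the sign is wrong.
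\end{proof}

For a link $L$ together with an integer $w$, let $\|L\|$ be the least value of $k+\sum|p_i|$ such that $k$ saddle moves transform $L$ into $H_0\sqcup\bigsqcup H_{p_i}$, with $p_i\neq0$ and $\sum p_i|p_i|=w$. For a framed link, $w$ is the total self-linking number. For a diagram it is the writhe. For a braid we write $\|\beta\|=\|\hat\beta\|$. The following properties will be used without further mention.
\begin{itemize}
\item A saddle move, or a change of $w$ by one, alters $\|L\|$ by $O(1)$.
\item Inserting or deleting a braid $\beta\in B_k$ alters $\|L\|$ by at most $\|\beta\|+O(k)$. Moreover $\|\beta^{-1}\|=\|\beta\|$.
\item $\|R(a,b)\|=O(a+b)$, by Lemma~\ref{scissor}.
\item A product of $G\ge1$ commutators in $B_n$ has norm $O(Gn)$.
\end{itemize}
For the last one, split $\xi\eta\xi^{-1}\eta^{-1}$ into $\xi\eta\xi^{-1}$ and $\eta^{-1}$, and join the two closures to that of $\eta\eta^{-1}$. Compare~\cite{BK}.

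\section{Iterated cables and commutators}

Fix $m\ge2$. A \emph{word of level $j$} is a word whose letters are generators $\sigma_i^{\pm1}$ of $B_{m^j}$ and \emph{boxes}. A box is a placeholder for a braid on at most $m$ consecutive strands; their number is its width. To \emph{refine} such a word, replace each strand by $m$ parallel ones, each generator by $R(m,m)^{\pm1}$, and each box by a word of level $j+1$ supported on the strands of that box. The letters inserted into the boxes are called \emph{new}.

\begin{lemma}\label{handles}
Let $W_0$ be a single box. For $1\le j\le J$, let $W_j$ be a refinement of $W_{j-1}$ with at most $Am^j$ new letters. If $W_J$ has no boxes and exponent sum zero, then it is a product of $G$ commutators in $B_{m^J}$, where $G$ depends only on $A$ and $m$.
\end{lemma}

The proof rests on the fact that the genus of a connected covering surface grows linearly with the degree. An algebraic counterpart is the small commutator width of wreath products, see Nikolov~\cite{Ni}. Our boxes may straddle several cables, so that there is no wreath product structure here.

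\begin{proof}
Let $w_j$ be the exponent sum of the generators in $W_j$. Since $w_J=0$,
$$|w_j|\le\sum_{i>j}Am^im^{-2(i-j)}\le Am^j.$$
If $w_j\neq0$, then $W_{j-1}$ has a box. Append to the word inserted there a power $\sigma_i^{-w_j}$, followed by a box on the same two strands. At the next level, fill this box with the cable of $\sigma_i^{w_j}$. The final braid is unchanged. After enlarging $A$, we may thus assume that the new generators of every level have exponent sum zero.

For a box $v$, let $\ell_v$ be the number of letters inserted into it. Let $S$ be an oriented surface of genus $G\ge3Am^2+1$ with one boundary circle. A continuous map $F$ from $S$ to the space of $n$-point subsets of $\C$ defines an $n$-fold covering $\Sigma=\{(s,z):z\in F(s)\}$ of $S$. The braid $F|_{\partial S}$ is a product of $G$ commutators.

A \emph{carrier} of width $c$ consists of a compact surface $U$, an immersion $\iota:U\to S$, and a continuous family of round discs $D_u\subset\C$, $u\in U$. We require that $F(\iota(u))\cap D_u$ consist of $c$ points on the open horizontal diameter, and that the discs $\{\iota(u)\}\times D_u$ be pairwise disjoint.

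We construct maps $F_j$, with $n=m^j$, such that:
\begin{enumerate}
\item[a)] $F_j|_{\partial S}$ spells $W_j$, the boxes being filled with trivial braids.
\item[b)] $\Sigma_j$ is connected.
\item[c)] The boxes $v$ of $W_j$ have pairwise disjoint carriers $U_v$, of genus $\ell_v$ with one boundary circle. The set $I_v=\iota^{-1}(\partial S)$ is an arc of $\partial U_v$, along which the discs sweep out the box $v$.
\end{enumerate}
For $j=0$, take a constant map and a subsurface of $S$. The case $j=J$ proves the lemma.

Suppose $F_j$ is given. The surface $\Sigma_j$ has at most $m^j$ boundary circles, so its genus is at least $(G-1)m^j+1$. The carrier of $v$ contains at most $m$ copies of $U_v$, each cut off from $\Sigma_j$ by a single arc. Removing all of them leaves a connected surface $\Pi$ of genus at least
\begin{equation}\label{genus}
(G-1)m^j+1-m\cdot Am^{j+1}\ge Am^{j+1}+Am^{j+2}+1.
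\end{equation}
Replace every point of $F_j$ by a tiny horizontal row of $m$ points. We modify this map in three steps.

\emph{Moving each new letter into a single cable.} In $U_v$ choose disjoint strips $s_1,\dots,s_{\ell_v}$ from $I_v$ to $\partial U_v\setminus I_v$, one for each new letter, starting in the order of the letters. Choose disjoint interior annuli $A_1,\dots,A_{\ell_v}$ such that $A_i$ crosses $s_i$ once and misses the other strips. This is possible: view $U_v$ as a disc with one tube bridging over each strip.

The $i$-th letter involves $c\le m$ consecutive points of the row in $D_u$. Take a loop of configurations in the disc that slides these points, as a horizontal row, to the $c$ leftmost places. Insert it across $A_i=S^1\times[0,1]$, constant in the $S^1$-direction. This does not affect the boundary braid. Following the $c$ points along $s_i$, we obtain a carrier of width $c$ over $s_i$. At the far end of the strip, it lies within the cable of one sheet of $\Sigma_j$, over an arc of $\partial\Pi$. It can therefore be continued over any subsurface of $\Pi$ attached to this arc, using the first $c$ points of the cable.

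\emph{Completing the carriers.} Group the new generators into pairs of opposite sign, and join the two arcs of each pair by a strip in $\Pi$. We choose these strips one after the other, non-separating, so that each lowers the genus by at most one. To the arc of each new box $v'$ attach a subsurface of genus $\ell_{v'}$ with one boundary circle, otherwise interior to $\Pi$. By \eqref{genus}, all this can be done disjointly, leaving a one-holed torus unused.

The new boxes now have carriers as in c). Each pair of generators has a carrier of width two over a strip with both ends on $\partial S$. Insert a half twist across this strip, constant along its length. The oriented curve $\partial S$ crosses the two ends in opposite directions. With the right choice of sign, we have thus inserted both generators into the boundary word. This gives a).

\emph{Connecting the sheets.} Across a non-separating annulus in the unused torus, insert a loop that permutes the $m$ points of the cable cyclically. The part of the new covering surface that lies over $\Pi$ is now connected. The part over $U_v$ is a covering of $U_v$, so each of its components meets the part over $\Pi$. This gives b).
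\end{proof}

\section{Rounding rectangles}

Number the strands of $B_n$ from $0$ to $n-1$. A \emph{block of size $u$} is an interval $[iu,(i+1)u)$ of positions. Braid words are read from left to right.

\begin{proposition}\label{multi}
There is an absolute constant $m$ with the following property. Let $n=m^J$ and $\beta=g_1g_2\cdots g_J\in B_n$, where $g_k$ is a product of at most $An/m^k$ rectangles, each supported in a block of size $m^k$. Then $\|\beta\|\le C(A)\,n$.
\end{proposition}

Splitting off all the rectangles would only give $O(AnJ)$. In order to apply Lemma~\ref{handles}, we have to round them to unions of blocks. This leaves long thin rectangles behind, which must be kept from accumulating.

\begin{proof}
Let $A\ge1$. The exponent sum $w$ of $\beta$ satisfies $|w|\le2An^2$, so $|w|=\sum_{k=1}^Jd_km^{2(k-1)}$ with $0\le d_k\le2Am^2$. For each $k$, place $d_k$ rectangles $R(m^{k-1},m^{k-1})^{\mp1}$ on disjoint blocks of additional strands. Their total width is $O_A(n)$, and $J$ grows by a bounded amount. Hence we may assume $w=0$. It remains to construct words $W_j$ as in Lemma~\ref{handles}.

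Put $k=J-j$ and $u=m^k$. A rectangle is \emph{$u$-integral} if both its cables are unions of blocks of size $u$. We construct a word $h_j$ in $V_j$ rectangles, representing $g_{k+1}\cdots g_J$. Each of its rectangles is either $u$-integral, or is enclosed in a box of its own, made of at most $m$ consecutive blocks of size $u$. Regard these blocks as single strands. Then $W_j$ consists of $m^j$ boxes of width one, which stand for $g_1\cdots g_k$, followed by the generators and boxes of $h_j$. The word $h_0$ is empty.

Let $u'=u/m$. If $u'=1$, all rectangles are $u'$-integral, and we obtain $W_J$ by writing out the contents of the boxes. Otherwise we rewrite $h_j$ in three steps. They do not change the braid it represents, and they alter the word only inside its boxes.

\emph{Step 1: peeling.} An \emph{overpass} is a rectangle $R(r,\ell)^{\pm1}$, and an \emph{underpass} a rectangle $R(\ell,r)^{\pm1}$, where we regard $r$ as the thickness and $\ell$ as the length. The cable with $\ell$ strands is the \emph{wide cable}. A boxed rectangle with a side of size at most $2u'$ is declared a pass of that thickness. From any other one, peel off three passes of thickness less than $u'$, so as to make its left end, its first side and its second side multiples of $u'$. We obtain at most $3V_j$ passes, of total length at most $3muV_j$.

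\emph{Step 2: merging.} Suppose the current word has $V$ rectangles, and its overpasses have total length $\Lambda$ and thickness at most $h$, where $h\ge2u'$. We describe one round of merging.

Follow each strand from the wide cable of an overpass until it next enters the wide cable of an overpass, or the word ends. Two adjacent strands stay parallel and have the same destination, unless the gap between them runs into the left end, the middle or the right end of a rectangle. Each of these $3V$ places is reached by at most one of the gaps we follow. Hence the strand segments form at most $4V$ flat cables, which we call bundles. The bundles that lead to another overpass contain at least $\Lambda-n$ segments in all.

Declare each overpass a sender or a receiver. A random choice shows that we can have at least $(\Lambda-n)/4$ segments leading from a sender to a receiver. Among these bundles, keep those with more than $10h$ strands. Factor the overpasses into shorter ones, so that each kept bundle $Y$ is exactly the wide cable of a piece $P$ of its sender and of a piece $P'$ of its receiver.

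Let $r$ and $r'$ be the thicknesses of $P$ and $P'$, counted negatively for inverse rectangles. For $t\ge0$, let $\rho(t)$ be the overpass $R(t,|Y|-t)$ inside the cable $Y$, and let $\rho(-t)=\rho(t)^{-1}$. Insert $\rho(r)^{-1}$ just after $P$ and $\rho(r)$ just before $P'$. The two cancel by sliding along $Y$. In place of $P$ and $P'$ we now have $E$ and $\rho(r+r')E'$, where
$$E=P\rho(r)^{-1},\qquad E'=\rho(r+r')^{-1}\rho(r)P'.$$

In $E$, the strands further than $4h$ from the ends of the support return to their positions, do not cross each other, and pass under every strand they meet. Let $Z$ be the largest union of blocks of size $u'$ among them. Enlarge the support to a union of such blocks; it stays inside the box. Let $L$ be the $u'$-integral rectangle that carries the strands to the left of $Z$ over $Z$. Then
$$E=L\,E_0\,L^{-1},$$
where $E_0$ is obtained from $E$ by deleting $Z$. Indeed, on both sides $Z$ lies underneath everything else, and the other strands form the same braid. The braid $E_0$ is a product of at most three rectangles on at most $12h$ strands, which we do not count as passes. The same applies to $E'$.

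Thus two overpasses of length $|Y|$ have been traded for one of length at most $|Y|$, and for boundedly many rectangles that are $u'$-integral or narrow. After the round there are $O(V)$ rectangles. The overpasses have thickness at most $2h$ and total length at most
$$\tfrac34\Lambda+\tfrac14n+40hV.$$

Perform $\kappa$ rounds. Then perform $\kappa$ rounds for the underpasses, exchanging over and under. Let $C_\kappa$ denote constants that depend on $\kappa$ but not on $m$. There are now at most $C_\kappa V_j$ rectangles. Each is $u'$-integral, or of width at most $C_\kappa u'$, or a pass of thickness at most $C_\kappa u'$. The passes have total length at most
$$2n+3(3/4)^\kappa muV_j+C_\kappa u'V_j.$$

\emph{Step 3: boxing.} Let $m$ be a multiple of $4$, large compared to $C_\kappa$. Factor all passes into passes of length at most $u/4$. Every rectangle that is not $u'$-integral now fits into $m$ consecutive blocks of size $u'$ inside its old box. The rectangles of $g_k$ fit into such boxes as well. Put them in front to obtain $h_{j+1}$. Then $W_{j+1}$ refines $W_j$, up to commuting letters with disjoint supports, and
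$$V_{j+1}\le\bigl(C_\kappa+12(3/4)^\kappa m\bigr)V_j+(8+A)m^j.$$

Choose first $\kappa$ and then $m$ so that the bracket is at most $m/2$. By induction, $V_j\le(8+A)m^j$. The word $W_j$ has at most $m^j+m^4V_j$ new letters, so Lemma~\ref{handles} applies.
\end{proof}

\section{Ordering points in the plane}

We identify a linear order on an $n$-element set $P$ with its rank function $P\to\{0,\dots,n-1\}$. For two orders $a,b$, let $\beta(a,b)$ be the positive braid that leads from $a(p)$ to $b(p)$ for all $p$, and in which any two strands cross at most once. If no pair changes its order twice along a sequence of orders, the product of the corresponding braids is again of this type. An \emph{$M$-cell} is a non-empty fibre of the map $(\lfloor a/M\rfloor,\lfloor b/M\rfloor)$.

\begin{lemma}\label{sparse}
If the number of $M$-cells is at most $A\lceil n/M\rceil$ for every $M$, then $\|\beta(a,b)\|\le C(A)\,n$.
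\end{lemma}

This hypothesis is familiar from the theorem of Marcus and Tardos on pattern-avoiding permutations~\cite{MT}. It holds, in particular, for the half twist.

\begin{proof}
After adding trivial strands and enlarging $A$, we may assume $n=m^J$. Let $c$ be the lexicographic order with respect to
$$\bigl(\lfloor a/m^{J-1}\rfloor,\lfloor b/m^{J-1}\rfloor,\lfloor a/m^{J-2}\rfloor,\lfloor b/m^{J-2}\rfloor,\dots,a,b\bigr).$$
It agrees with $a$ and $b$ on every pair on which these agree. Hence $\beta(a,b)=\beta(a,c)\beta(c,b)$.

Let $a_k$ order the points first by $\lfloor a/m^k\rfloor$ and then by $c$. Then $a_0=a$, $a_J=c$, and $\beta(a,c)=g_1\cdots g_J$ with $g_k=\beta(a_{k-1},a_k)$. In each block of size $m^k$, the braid $g_k$ merges $m$ lists that are sorted by $c$. These lists are unions of $m^{k-1}$-cells, and the cells are intervals of $c$. Working from the right, we move each cell to its place by one rectangle. So Proposition~\ref{multi} applies to $\beta(a,c)$. It applies equally to $\beta(c,b)^{-1}$, the mirror image of $\beta(b,c)$.
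\end{proof}

Now let $P\subset\R^2$. Call an order on $P$ \emph{$A$-tame} if there is a strictly increasing function $\theta:P\to\R$ such that, for all $r>0$:
\begin{itemize}
\item the preimage of any interval of length $r^2$ is covered by $A$ discs of radius $r$;
\item the image of any disc of radius $r$ is covered by $A$ intervals of length $r^2$.
\end{itemize}
With a controlled change of $A$, tameness survives bi-Lipschitz maps, passage to subsets, and concatenation of boundedly many ordered sets.

Any two $A$-tame orders satisfy the hypothesis of Lemma~\ref{sparse}. To see this, enclose the $\theta$-images of the blocks of size $M$ of each order in disjoint intervals of positive length. A block whose interval has length $r^2$ meets at most $3A^2$ blocks of the other order whose intervals are at least as long. Charging each cell to the block with the shorter interval, we count at most $6A^2\lceil n/M\rceil$ cells.

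A \emph{chart} of aperture $\varphi>0$ on $P$ is a tame order $a$ together with a unit vector $e$, such that $a(p)<a(q)$ whenever $q-p$ makes an angle at most $\varphi$ with $e$. The linear motion from $p$ to $z+\eta\,a(p)e$, for any $z\in\R^2$ and $\eta>0$, is then free of collisions. We call it the \emph{gathering} of $P$ into a row.

Charts exist for every $e$ and every $\varphi<\pi/2$, with a constant $A$ depending on $\varphi$ only. Choose affine coordinates in which the cone of aperture $\varphi$ is the positive quadrant and $P$ has positive coordinates. Put $\theta(x,y)=\sum(2x_i+y_i)4^i$, where $x_i,y_i$ are the binary digits. This is the classical Z-order. The function $\theta$ increases in both variables, and dyadic squares of side $2^k$ correspond to $4$-adic intervals of length $4^k$. We call the result a \emph{Z-chart}.

A motion of $P$ is \emph{small} if every difference vector stays within a tenth of its initial length from its initial value. Given charts before and after the motion, the \emph{transition braid} consists of the first gathering reversed, the motion, and the second gathering. We turn the rows at both ends into the horizontal position. The resulting ambiguity of boundedly many half twists is harmless.

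\begin{lemma}\label{planar}
The transition braid of a small motion of $n$ points, between $A$-tame charts of aperture $\varphi$, has norm at most $C(A,\varphi)\,n$.
\end{lemma}

\begin{proof}
Suppose first that the points do not move, and that the charts $(a,e)$, $(b,e')$ have perpendicular directions and apertures of sum at least $\pi/2$. Then the configurations
$$t_0p+t_1a(p)e+t_2b(p)e',\qquad t_i\ge0,\quad t_0+t_1+t_2=1,$$
are free of collisions. Indeed, up to sign, $q-p$ lies in one of the two cones, say that of $e$. The $e$-coordinates of the two points then differ unless $t_2=1$, in which case their $e'$-coordinates differ. So the transition is homotopic to the linear motion from $a(p)e$ to $b(p)e'$. In the projection to $e+e'$, this is $\beta(a,b)$ or $\beta(b,a)^{-1}$, and Lemma~\ref{sparse} applies.

In general, use Z-charts of aperture $\max(\pi/3,\pi/2-\varphi)$. The first case connects each given chart to one of these. Such a Z-chart remains a chart of aperture $\pi/4$ throughout a small motion, and also while its direction is turned by at most $\pi/12$. These two deformations have trivial transition braids. After either of them, the first case connects it to a perpendicular Z-chart. A bounded number of such steps joins the two given charts.
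\end{proof}

\section{Proofs of Theorems~1 and~2}

We first deal with links whose bundles are already flat. Let $z$ be an integral $1$-cycle in $\R^3$ consisting of finitely many straight segments in general position, and let $|z|$ be the sum of their positive weights. In the vertical projection, replace a segment of weight $k$ by $k$ parallel strands. Join the strands at each vertex without crossings, respecting orientations. This gives a diagram $L(z)$. Two crossingless oriented tangles with the same $k$ endpoints and $O(k)$ circles differ by $O(k)$ planar saddle moves, so the choices will not matter.

\begin{lemma}\label{flat}
Let $r:\R^3\to(0,\infty)$ be $\frac1{10}$-Lipschitz. Suppose that for all $p$, the ball $B(p,r(p))$ meets at most $A$ segments of $z$, and that segments through $p$ have length at most $Ar(p)$. Then $\|L(z)\|\le C(A)\,|z|$.
\end{lemma}

\begin{proof}
Suppose two cycles agree outside a ball, and each meets the ball in boundedly many segments, of total weight at most $k$. Then their norms differ by $O(k)$. To see this, move the rest of both links off the projection of the ball by a common framed isotopy. What remains there is a cable of a bounded diagram. Delete its rectangles and compare the crossingless tangles.

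We now contract $z$ in a random grid, as in the deformation theorem of Federer and Fleming. Take a very big, randomly translated cube containing $z$. Call a dyadic subcube $Q$ \emph{large} if its side is at least $\min_Qr$. Go through the large cubes in order of increasing side. At each one, move all vertices in $Q$ to a single generic point of $Q$, adding up coinciding segments. In the end the cycle is zero.

Consider the step at a cube $Q$ of side $s$. Every vertex has so far moved by $O(s)$, and $r=O(s)$ within distance $O(s)$ of $Q$. So the step takes place in a ball of radius $O(s)$, and the segments meeting this ball have length $O(s)$. Their number is bounded. Indeed, a cube of side $s/2$ is either large and contains at most one vertex, or it contains boundedly many original vertices. The cost of the step is therefore bounded by a multiple of the weight of those original segments within $O(s)$ of $Q$ that have not yet collapsed.

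Fix an original segment and let $r_0$ be the value of $r$ at one end. It is charged by boundedly many cubes of each side $s$, and only if $r_0=O(s)$. It has collapsed if $s\ge2r_0$ and its ends lie in the same cube of side $s/2$. This fails with probability $O(r_0/s)$. Summing over $s$, the expected total cost is $O(|z|)$.
\end{proof}

Rescale time so that $\lambda=1$, and write $N=N(K)$. The total curvature of a flow arc is then at most its duration. We recall an elementary fact:
\begin{itemize}
\item[$(*)$] The radial projection of an arc, from a point not in its interior, has length at most $\pi$ plus the total curvature of the arc.
\end{itemize}
Indeed, the derivative of the angle between the tangent and the radial direction is at most the curvature minus the speed of the projection.

The mean crossing number of two arcs is a constant multiple of the integral of $|\det(\dot p,\dot q,p-q)|/|p-q|^3$. We need three estimates for it.
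\begin{enumerate}
\item[(C1)] For arcs of lengths $l,l'$ at distance $d$, it is $O(ll'/d^2)$.
\item[(C2)] For a segment and a flow arc of duration at most one, whose tangent keeps a definite angle with the line of the segment, it is $O(1)$. It is bounded by the variation of the angle of the arc around that line, and $(*)$ applies to the projection of the arc along the line.
\item[(C3)] For $\gamma$ and a subarc of duration at most one, it is $O(1+T)$. Since $|X(p)-X(q)|\le|p-q|$, the integrand is at most $|\dot p\times(p-q)|/|p-q|^2$, and $(*)$ applies.
\end{enumerate}

\begin{proof}[Proof of Theorem~1]
\emph{A triangulation.} Put
$$\rho(p)=\min_t\bigl(|\dot\gamma(t)|+|p-\gamma(t)|\bigr).$$
This function is positive and $1$-Lipschitz, and equals $|X|$ on $\gamma$. We claim that
\begin{equation}\label{length}
\int_K\frac{ds}{\rho}=O(N).
\end{equation}
The flow line contributes $T$. The part of $\alpha$ where $\rho\ge\frac12\operatorname{diam}\gamma$ contributes at most $10$. For any other point $p$, there is a subarc of $\gamma$ of length $\rho(p)$ on which $|\dot\gamma|+|p-\gamma|\le3\rho(p)$. Thus
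$$\frac1{\rho(p)}\le9\int_0^T\frac{|\dot\gamma|\,dt}{(|\dot\gamma|+|p-\gamma|)^2}.$$
The integral of the right side over any straight line is at most $18T$. This proves \eqref{length}.

Let $r=\epsilon\rho$, for a small absolute constant $\epsilon$. Tile $\R^3$ by the maximal dyadic cubes $Q$ of side at most $\min_Qr$. The sides of adjacent cubes differ by a factor at most two. Barycentric subdivision gives a triangulation with finitely many shapes and with diameters comparable to $r$.

To each triangle within distance $r$ of $\gamma$, assign the direction of $X$ at a nearby point of $\gamma$. We make these triangles uniformly transverse to their directions by Thurston's jiggling~\cite{Th}. Displace the vertices one at a time, by a small multiple of $r$. Keep the second vertex of each triangle away from the line through the first in the assigned direction. Keep the third away from the plane containing this line and the second vertex. Each vertex is subject to boundedly many conditions, so we obtain a lower bound on the angles that is independent of $\epsilon$.

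Near such a triangle, $X$ varies by a relative amount $O(\epsilon)$. For small $\epsilon$ the triangle is therefore uniformly transverse to $X$. By general position, $\gamma$ misses the edges. Its arcs between consecutive intersections with triangles will be called strands. There are $O(N)$ of them, by \eqref{length}.

\emph{Moving the closing arc away.} If $\gamma$ is closed, put $K'=\gamma_0=K$ and skip this step. Otherwise let $\gamma_0$ be the union of the strands. By (C3) and the definition of $N$, the mean number of crossings involving $K\setminus\gamma_0$ is $O(N)$. If there are no strands, this already proves the theorem.

Join the ends of $\gamma_0$ by a new arc $\alpha'$, as follows. From each end take a segment within its triangle to an edge. Connect the two by a simple path along edges of the tetrahedra met by $K\setminus\gamma_0$. If both ends lie in one triangle, join them within it instead. By \eqref{length}, $\alpha'$ has $O(N)$ segments. Since it follows at most two straight lines and two short flow arcs, its length inside any ball $B(p,R)$ with $R\ge r(p)$ is $O(R)$.

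Hence every strand, and every segment of $\alpha'$, has mean crossing number $O(1)$ with $\alpha'$. For the distant part of $\alpha'$, sum (C1) over dyadic distances. For the boundedly many nearby segments, use (C2), or the fact that two segments cross at most once.

Put $K'=\gamma_0\cup\alpha'$. Then $\Wr(K')=\Wr(K)+O(N)$. In a suitable projection, $O(N)$ crossing changes make both $K\setminus\gamma_0$ and $\alpha'$ descending and place them above $\gamma_0$. The two knots then become isotopic. So it suffices to treat $K'$.

\emph{The strands in a tetrahedron.} Let $t$ be a tetrahedron containing $n_t>0$ strands. Take coordinates $(z,h)\in\R^2\times\R$ with the $h$-axis along the value of $X$ at a point of $t$. The lower and upper boundaries of $t$ are graphs of bounded slope. Near $t$, the flow lines solve an equation $dz/dh=Y(z,h)$, where $|Y|=O(\epsilon)$ and $Y$ has Lipschitz constant $O(\epsilon/\operatorname{diam}t)$.

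Let $d$ be the horizontal distance of two such flow lines at some height. By Gronwall's inequality, their difference vector varies by $O(\epsilon d)$. Their entry heights differ by $O(d)$, and so do their exit heights. Extend the strands vertically below and above $t$. The difference vector of the extended strands still varies by $O(\epsilon d)$. For small $\epsilon$, the strands of $t$ thus describe a small motion.

\emph{Flattening the bundles.} On each triangle choose a Z-chart of aperture $\pi/4$ for the points of $\gamma_0$. By an isotopy in a thin collar, let the strands perform its gathering as they approach the triangle from either side. They now meet the triangle in a row. The segments of $\alpha'$ inside triangles are carried along as straight segments. In general position, each moving point passes through each of them at most twice, which costs $O(N)$ crossing changes.

Project along the $h$-axis of $t$. The charts of its faces become charts with uniform constants. The lower boundary of $t$ is the graph of $\max_f\ell_f$, with one affine function $\ell_f$ for each entry face $f$. Choose a direction $e$ making a definite angle with the at most three lines $\ell_f=\ell_{f'}$. Order the entry faces by the derivative of $\ell_f$ along $e$. On each of them take a Z-chart with direction $e$, and concatenate these orders.

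If $p$ lies in $f$, $q$ lies in $f'$, and $f<f'$, then $\ell_{f'}-\ell_f$ increases from $p$ to $q$. It also increases in all directions near $e$. The concatenation is therefore a chart of definite aperture. For the same reason, its gathering is linearly homotopic to the gatherings inside the separate faces, followed by a linear motion of the resulting rows. We treat the exit faces in the same way.

The tangle in $t$ is now a product of at most five transition braids and of motions of whole rows. There is one transition for each face, between its two charts, and one for the small motion. By Lemma~\ref{planar}, we can delete them at a cost $O(n_t)$. What remains consists of boundedly many flat ribbons of bounded complexity in each tetrahedron, together with $\alpha'$. After deleting boundedly many half twists from each ribbon, it has the form $L(z)$ for a cycle $z$ as in Lemma~\ref{flat}, with $|z|=O(N)$. Hence $\|K'\|=O(N)$ with respect to $w$, the writhe of the diagram before these deletions.

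\emph{The writhe.} Frame each strand of $K'$ by a vector that turns, by at most $\pi$ around the $h$-axis, from the chart direction of its entry face to that of its exit face. Frame $\alpha'$ with bounded twisting per segment. The total twist is $O(N)$. By C\u alug\u areanu's formula, the self-linking number is $\Wr(K')+O(N)$.

During the collar isotopies the strands stay transverse to the planes parallel to the triangle, and during the braid isotopies they stay transverse to the levels of the braid. So these framing vectors are carried along. In the end they differ from the blackboard framing by $O(1)$ turns per strand. Thus $w=\Wr(K)+O(N)$.

We conclude that $\|K\|=O(N)$ with respect to the integer obtained by rounding $\Wr(K)$ towards zero. Lemma~\ref{scissor}\,ii) finishes the proof. We also obtain $|p|\le\|K\|=O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~2]
One saddle move relates $H_0\sqcup H_0$ to $H_0$, so $|\tau(H_0)|\le C_\tau$. Let $p>0$. By Lemma~\ref{scissor}\,ii), the split union of $k^2$ copies of $H_p$ is related to $H_{kp}$ by $O(k^2p)$ moves. Dividing by $k^2$ and letting $k\to\infty$ gives $\tau(H_p)=\bar\tau p^2+O(C_\tau p)$. In particular $\bar\tau=O(C_\tau)$. By the same lemma, $\tau(H_{-p})=-\tau(H_p)+O(C_\tau p)$.

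The integer $p$ of Theorem~1 satisfies $|p|=O(N)$ and $p|p|=\Wr(K)+O(N)$. This proves the first estimate.

For the second, $H_p$ is $O(|p|)$ moves away from the torus knot of type $(|p|,|p|+1)$ or its mirror image. That knot has slice genus $|p|(|p|-1)/2$, by Kronheimer and Mrowka~\cite{KM}. The slice genera of two knots related by $k$ saddle moves differ by at most $k/2$.
\end{proof}

\section{Closing arcs and optimality}

\begin{proof}[Proof of Proposition~\ref{closing}]
i) Choose the corner $q$ of $\alpha$ uniformly on the sphere of radius $2|x-y|$ around $x$. Almost every choice gives a knot. A crossing of $\gamma$ with $[x,q]$ in the direction $v$ is a point of $\gamma$ on the plane through $x$ spanned by $q-x$ and $v$. This random plane has bounded density among the planes through $x$. By Crofton's formula and $(*)$, the expected number of such points is $O(1+\lambda T)$. The same holds for $[y,q]$.

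ii) In a relatively compact subanalytic family of sets, the number of connected components is uniformly bounded~\cite{BiM}. Apply this to the sets of times in $[0,1]$ at which a flow line starting in $G$ lies on a plane. Crossings with the chord lie on the plane containing the chord and the direction of projection. For almost all directions, there are thus boundedly many per unit of time.

iii) Let $\mathcal B$ be the set of lines $l$ containing a point $p\in G$ where $X(p)$ is zero or parallel to $l$. It is compact. It has measure zero, since it is covered by countably many Lipschitz families of dimension at most three, whereas lines depend on four parameters.

For almost every $x$, the points $y\in G$ such that $y=x$ or the line $xy$ belongs to $\mathcal B$ therefore form a closed null set. Choose an open neighbourhood $U$ of it whose closure has normalized volume less than $\delta$. For almost every $x$ the orbit is equidistributed, so the times it spends in $U$ have upper density at most $\delta$.

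The lines $l=xy$ with $y\in G\setminus U$ form a compact set disjoint from $\mathcal B$. Hence there is $\eta>0$ such that for all these lines and all $p\in G$, either $p$ has distance at least $\eta$ from $l$, or the component of $X(p)$ normal to $l$ has length at least $\eta$. By (C1) and (C2), each flow arc of a fixed short duration contributes a bounded amount to $c$.
\end{proof}

\begin{proof}[Proof of Theorem~3]
Anosov and Katok~\cite{AK} constructed smooth area-preserving ergodic diffeomorphisms of the disc. Suspend one of them to a volume-preserving ergodic field $X_0$ on a solid torus of revolution, whose flow permutes the meridian discs with period one. Let $\psi_j$ be a volume-preserving diffeomorphism that preserves each meridian disc, performs $2j$ positive full twists in one half of the solid torus, and is the identity on the other half. Put $X_j=(\psi_j)_*X_0$.

Let $x$ be a non-periodic point in the second half, and $n$ a positive integer. Close the flow line of $X_j$ of duration $n$ inside the meridian disc of $x$. We use the chord, slightly bent if it meets the flow line. The resulting knot $K_j$ has $c(K_j)=O_j(n)$, by (C1) and (C2). It is a closed $n$-braid, obtained from $K_0$ by inserting $2j$ full twists. So it is related to the split union of $K_0$ and the torus knot $K^*$ of type $(n,2jn+1)$ by at most $2n$ saddle moves.

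The invariant $\tau=2\sigma-s+1$ is a linear saddle invariant~\cite{BW}, with $\bar\tau=0$. By Theorem~2, $\tau(K_0)=O(n)$. The recursion of~\cite{GLM} gives $\sigma(K^*)=jn^2$ for even $n$ and $j(n^2-1)$ for odd $n$, while $s(K^*)=2jn(n-1)$ by~\cite{Ra}. Therefore
$$2\sigma(K_j)-s(K_j)\ge2j(n-1)-O(n),$$
with a constant independent of $j$. For large $j$, the field $X_j$ has the required property.
\end{proof}

\end{document}
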